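\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\JJ}{\mathbb J}
\newcommand{\tSS}{\tilde{\mathbb S}}
\newcommand{\brF}{\breve F}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\sA}{\mathscr A}
\newcommand{\CR}{\mathcal R}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkj}{\mathfrak j}
\newcommand{\fkx}{\mathfrak x}
\newcommand{\fky}{\mathfrak y}
\newcommand{\Flag}{\mathscr Flag}
\newcommand{\EO}{\mathrm{EO}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
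\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The $\JJ$-stratification beyond the Coxeter case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For basic affine Deligne-Lusztig varieties of Coxeter type, G\"ortz and Shimada showed that the $\JJ$-strata of Chen and Viehmann are the Bruhat-Tits strata, that is, the connected components of the EKOR strata. We give a necessary and sufficient condition for the $\JJ$-strata to be the components of the EKOR strata, for every adjoint group, every coweight and every parahoric level. If $\JJ$ is simple of rank at least three, the condition holds only in the cases of Coxeter type. In each smaller rank there are further cases.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The basic locus in the reduction of a Shimura variety is governed by an affine Deligne-Lusztig variety $X(\mu,\tau)_K$, which is usually studied by cutting it into pieces. Two decompositions exist for all data. The EKOR stratification compares a point with its image under Frobenius. The $\JJ$-stratification of Chen and Viehmann \cite{CV} compares it with all elements of the $\sigma$-centralizer $\JJ$ of $\tau$. In general neither refines the other.

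In the cases \emph{of Coxeter type} (\cite{GH2}, \cite{GHN2}), the connected components of the EKOR strata are classical Deligne-Lusztig varieties, and form the Bruhat-Tits stratification. Chen and Viehmann conjectured that this is the $\JJ$-stratification. G\"ortz \cite{G} proved the conjecture for maximal level and connected affine Dynkin diagram. Shimada \cite{S4} recently removed both restrictions, and showed that among the fully Hodge-Newton decomposable data of \cite{GHN1} the coincidence characterizes Coxeter type. Outside that class, the two stratifications have been compared for particular groups at hyperspecial level: see \cite{S1}, \cite{S2} for $GL_n$ and \cite{ST} for $GSp_6$ and $GSp_8$. Related families with simple geometry are studied in \cite{HNY}, \cite{SSY}, \cite{NSY} and \cite{SV}.

In this paper we carry out the comparison with no hypothesis on $\mu$ or $K$. Let $F$ be a non-archimedean local field, $\brF$ the completion of its maximal unramified extension, and $\sigma$ the Frobenius. Let $G$ be an adjoint group which is simple over $F$. (For a product of such groups, all objects below are products.) Let $(W,\tSS)$ be its affine Weyl group over $\brF$, acting on the apartment $\sA$. Let $K\subset\tSS$ be $\sigma$-stable with $W_K$ finite, let $\mu$ be a translation in the Iwahori-Weyl group, and let $\tau$ be the element of length $0$ in the admissible set $\Adm(\mu)$. We put
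\[
\theta=\mathop{\rm Int}(\tau)\circ\sigma,\qquad \JJ=G(\brF)^\theta,\qquad r=\mathop{\rm rk}\nolimits_F\JJ .
\]
Then $\theta$ has $r+1$ orbits on $\tSS$. If $\pi$ denotes the projection from Iwahori level to level $K$, the EKOR stratification is
\[
X(\mu,\tau)_K=\bigsqcup_{w\in\EO}\pi(X_{w\tau}(\tau)),\qquad
\EO=\{w\in{}^KW;\ w\tau\in\Adm(\mu),\ X_{w\tau}(\tau)\ne\emptyset\}.
\]
We call $w\in W$ a \emph{Coxeter element} if it is a product of at most $r$ simple reflections from pairwise distinct $\theta$-orbits. So $(G,\mu,K)$ is of Coxeter type if and only if $\EO$ consists of Coxeter elements. We call $w$ \emph{elliptic} if $w\theta$ has exactly one fixed point $p_w$ in $\sA$.

\begin{theorem}\label{main}
For arbitrary $\mu$ and $K$, the following are equivalent.
\begin{enumerate}
\item The $\JJ$-strata of $X(\mu,\tau)_K$ are the connected components of the EKOR strata.
\item Every $\JJ$-stratum of $X(\mu,\tau)_K$ is contained in an EKOR stratum.
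\item The set $\EO$ has the following two properties:
\begin{enumerate}
\item[(a)] every $w\in\EO$ is a Coxeter element or is elliptic;
\item[(b)] if $w\ne w'$ are elliptic elements of $\EO$, then $p_{w'}\notin W_Kp_w$.
\end{enumerate}
\end{enumerate}
If they hold, then the closure of a $\JJ$-stratum is a union of $\JJ$-strata, and up to perfection each $\JJ$-stratum is an iterated $\mathbb A^1$-bundle over a classical Deligne-Lusztig variety attached to a twisted Coxeter element.
\end{theorem}

Condition (3) is a finite check in the affine Weyl group. It holds in the cases of Coxeter type, so that we recover the theorems of G\"ortz and Shimada for the basic class. In two situations it becomes simpler.

\begin{theorem}\label{second}
\begin{enumerate}
\item If $r\ge3$, the conditions of Theorem~\ref{main} hold if and only if $(G,\mu,K)$ is of Coxeter type. This equivalence fails for each of $r=0,1,2$.
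\item If $W_K\Adm(\mu)W_K=W_K\tau W_K$, for instance if $K$ is hyperspecial and $\mu$ is minuscule, then {\rm (a)} implies {\rm (b)}.
\end{enumerate}
\end{theorem}

An element $w$ is elliptic as soon as the finite part of $w\tau$ is $\sigma$-conjugate to a twisted Coxeter element of the finite Weyl group. So part (2) extends to all groups the phenomenon found for minuscule $\mu$ in \cite{S1}, \cite{S2}, \cite{ST}. For general $\mu$, condition (b) cannot be dropped (Example~\ref{ex-unitary}). We do not treat non-basic classes, and for $r\le2$ we do not list all triples satisfying (3).

In \cite{G} and \cite{S4}, relative positions are shown to be constant on a stratum by means of Lusztig's theorem that a Coxeter variety lies in the open cell. We replace this theorem by a dimension count for folded galleries. If $X_{w\tau}(\tau)$ has the least possible dimension, each of its components meets only one Schubert cell. If not, there is a superfluous fold, and removing it produces a smaller EKOR stratum which meets the same $\JJ$-stratum. The decomposition by folds goes back to Deodhar \cite{De}; it was applied to classical Deligne-Lusztig varieties by Dudas \cite{Du}, and to affine ones in \cite{GHKR}. The use of Demazure products to describe $\JJ$-strata is due to Shimada \cite{S3}, \cite{S4}.

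\emph{Outline of the paper.} Section 1 collects the results that we quote. Section 2 concerns the $\JJ$-stratification of the whole flag variety, and Section 3 a single variety $X_{w\tau}(\tau)$. We prove Theorem~\ref{main} in Section 4 and Theorem~\ref{second} in Section 5.

\section{Preliminaries}

\subsection{Notation}
All schemes are replaced by their perfections and identified with their sets of points over the residue field of $\brF$. Let $\fka\subset\sA$ be the base alcove, $\brI$ its Iwahori subgroup, and $\brK$ the parahoric subgroup of type $K$. We give the space $V$ of translations of $\sA$ a scalar product invariant under $W$ and $\theta$. Then $\dim V^\theta=r$. For $s\in\tSS$, let $e_s\in V$ be the inward unit normal of the corresponding wall of $\fka$. For $P\subseteq\tSS$, let $V_P$ be the span of the $e_s$ with $s\in P$, and ${}^PW$ the set of minimal representatives of $W_P\backslash W$. If $W_P$ is finite, $w_P$ denotes its longest element. The Demazure product is written $*$; it induces an action of the monoid $(W,*)$ on $W/W_K$.

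An \emph{orbit} is a $\theta$-orbit in $\tSS$. A \emph{stable set} is a union $P\ne\tSS$ of orbits. Since $G$ is simple, $W_P$ is then finite. Let $\sA_P$ be the set of points fixed by $\theta$ and by $W_P$. If $Q$ is a maximal stable set, i.e., has $r$ orbits, then $\sA_Q$ is a point $p_Q\in\bar\fka$, with stabilizer $W_Q$.

The \emph{support} of $w\in W$ is the union of the orbits which occur in a reduced word for $w$. It is \emph{full} if it equals $\tSS$. Conjugation in $W$ always means the twisted conjugation $w\mapsto v^{-1}w\theta(v)$. We write $\Fix(w)$ for the set of fixed points of $w\theta$ in $\sA$. It is non-empty if and only if $w\theta$ has finite order.

\begin{lemma}\label{fix}
\begin{enumerate}
\item Let $c$ be a Coxeter element with support $P$. Then $\Fix(c)=\sA_P$, which has dimension $r-\ell(c)$, and $c\theta$ fixes no non-zero vector of $V_P$.
\item If $\Fix(y)\neq\emptyset$, then $y=v^{-1}u\theta(v)$ with $v\in W$ and $u\in W_Q$ for a stable set $Q$. If $y$ is elliptic, then $Q$ is maximal and $p_y=v^{-1}p_Q$.
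\item If $y$ is elliptic, its support has at least $r$ orbits and $\ell(y)\equiv r \bmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c=s_1\cdots s_k$ and $c\theta\xi=\xi$. Then $\xi-\theta\xi=\sum a_ie_{s_i}$, where $a_ie_{s_i}$ is the displacement caused by the factor $s_i$. The $\theta$-average of the left hand side is $0$, and the averages of the $e_{s_i}$ are linearly independent. Hence all $a_i$ vanish, and $\xi\in\sA_P$. The reverse inclusion is clear, and $\sA_P$ is orthogonal to $V_P$.

(2) Take $\xi\in\Fix(y)$ and $v$ with $v\xi\in\bar\fka$, and put $u=vy\theta(v)^{-1}$. Since $\bar\fka$ is a $\theta$-stable fundamental domain for $W$, both $\theta$ and $u$ fix $v\xi$. Take for $W_Q$ the stabilizer of $v\xi$. The last claim follows from $\sA_Q\subseteq\Fix(u)$.

(3) If $y\in W_P$ with $P$ stable, then $\sA_P\subseteq\Fix(y)$. For the parity, apply to $\theta$ and $y\theta$ the fact that an orthogonal map $g$ of $V$ has determinant $(-1)^{\dim V-\dim V^g}$.
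\end{proof}

\subsection{Partial conjugation}
Let $L\subset\tSS$ with $W_L$ finite. For $w\in{}^LW$, let $I(L,w)$ be the largest subset of $L$ preserved by $s\mapsto w\theta(s)w^{-1}$. By \cite{He1} Cor.~2.6 and Prop.~3.4, for each $y\in W$ there is a unique $w=\rho_L(y)\in{}^LW$ such that $y$ is $W_L$-conjugate to an element of $W_{I(L,w)}w$, and it satisfies $\ell(w)\le\ell(y)$. We need four complements.

\begin{enumerate}
\item[(P1)] If $P$ is stable and $y\in W_P$, then $\rho_L(y)\in W_P$. To see this, apply the quoted result to $W_P$ and $L\cap P$.
\item[(P2)] If $\Fix(y)\ne\emptyset$, then $\Fix(\rho_L(y))\neq\emptyset$, because $w\theta$ normalizes the finite group $W_{I(L,w)}$.
\item[(P3)] If $w\in{}^LW$ is elliptic, then $w\theta$ normalizes no non-trivial reflection subgroup of $W_L$. In particular $I(L,w)=\emptyset$. Indeed, $(w\theta)^{-1}$ would permute the positive roots of the subgroup, and fix the sum of their unit gradients.
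\item[(P4)] If $w\in{}^KW$ is a Coxeter element with support $P$, then $I(K,w)$ is the union of the orbits contained in $K\setminus P$ which commute with $P$ (\cite{GH2} Lemma 4.6.1, \cite{GHN2} Section 2.4). In particular $P\cup I(K,w)$ is a stable set.
\end{enumerate}

\subsection{The building}\label{building}
We identify the neutral component $\Flag^0$ of the affine flag variety with the set of alcoves in the building of $G$ over $\brF$. The neutral component $\Flag^0_K$ at level $K$ is then the set of $K$-residues. Let $\delta$ be the Weyl distance, and $\CR_P$ the $P$-residue of $\fka$.

For a $P$-residue $\CR$ and an alcove $\fkx$, the gate $\fky=\proj_\CR\fkx$ satisfies $\delta(\fky,\fkx)\in{}^PW$ and $\delta(\mathfrak z,\fkx)=\delta(\mathfrak z,\fky)\delta(\fky,\fkx)$ for all $\mathfrak z\in\CR$. If $\delta(\fkx,\fkx')=s\in\tSS$ and the gates $\fky,\fky'$ of $\fkx,\fkx'$ are distinct, then
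\begin{equation}\label{parallel}
\delta(\fky,\fkx)=\delta(\fky',\fkx')=:u\qquad\text{and}\qquad\delta(\fky,\fky')=usu^{-1}\in P.
\end{equation}
See \cite{AB} Prop.~5.34 and 5.37.

An alcove is \emph{rational} if it is $\theta$-stable. Let $\JJ_1\subseteq\JJ$ be the kernel of the Kottwitz homomorphism, and for stable $P$ let $\JJ_P\subseteq\JJ_1$ be the stabilizer of $\CR_P$. We use the following facts from Bruhat-Tits theory \cite{T}. The group $\JJ_1$ is transitive on the pairs of rational alcoves with a given Weyl distance, and the distances that occur are the elements of $W^\theta$. The subgroups of $\JJ_1$ containing $\JJ_\emptyset$ are $\JJ_1$ and the $\JJ_P$. The $\JJ_P$ are self-normalizing and pairwise non-conjugate in $\JJ_1$. If $r\ge1$, then $W^\theta$ acts on $\sA^\theta$ as an irreducible affine Weyl group, whose simple reflections are the $w_O$ for the orbits $O$. If $r=0$, then $W^\theta=1$, and $\JJ$ is a Weil restriction of $PGL_1(D)$ for a division algebra $D$.

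\subsection{Affine Deligne-Lusztig varieties}
Recall that
\[
X(\mu,\tau)_K=\{g\in G(\brF)/\brK;\ g^{-1}\tau\sigma(g)\in\brK\Adm(\mu)\brK\}.
\]
The group $\JJ$ permutes transitively the connected components of $G(\brF)/\brK$ which meet this set. It preserves each EKOR stratum and permutes the $\JJ$-strata, each of which lies in one component. So it suffices to study $X=X(\mu,\tau)_K\cap\Flag_K^0$. For $w\in W$ put
\[
X(w)=X_{w\tau}(\tau)\cap\Flag^0=\{\fkx;\ \delta(\fkx,\theta\fkx)=w\}.
\]
Let $A=\Adm(\mu)\tau^{-1}$, a subset of $W$ closed downwards in the Bruhat order, and let $A^K=W_KAW_{\theta(K)}$. By Lemma~\ref{fix}~(2) and Lang's theorem for parahoric subgroups, $X(y)\neq\emptyset$ whenever $\Fix(y)\ne\emptyset$. We quote the following results.

\begin{enumerate}
\item[(X1)] We have $\Flag_K^0=\bigsqcup_{w\in{}^KW}\pi(X(w))$, and for $y\in W$ the set $\pi(X(y))$ meets only pieces with $\ell(w)\le\ell(y)$. Moreover $A^K\cap{}^KW\subseteq A$, and $X$ is the union of the pieces with $w\in\EO$ (\cite{GH2} Section 3, \cite{He3} Thm.~6.1).
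\item[(X2)] If $w$ has support $P\neq\tSS$, then $Y(w)=X(w)\cap\CR_P$ is a classical Deligne-Lusztig variety, irreducible of dimension $\ell(w)$, and the connected components of $X(w)$ are the $jY(w)$, $j\in\JJ_1/\JJ_P$ (\cite{GH2} Prop.~2.2.1, \cite{G09}). If $w$ is a Coxeter element, $Y(w)$ is affine (\cite{L} Section 2).
\item[(X3)] Let $s\in\tSS$ and $w'=sw\theta(s)$. If $\ell(w')=\ell(w)$, then $w$ and $w'$ have the same support and $X(w)\cong X(w')$. If $\ell(w')=\ell(w)-2$, then $X(w)$ is the disjoint union of an $\mathbb A^1$-bundle over $X(w')$ and a $\mathbb G_m$-bundle over $X(sw)$. All maps are $\JJ_1$-equivariant (\cite{GH1} Cor.~2.5.3). If $w$ has full support and $X(w)\ne\emptyset$, then after finitely many steps of the first kind, a step of the second kind is possible (\cite{HN} Section 2, \cite{He2} Thm.~3.5).
\item[(X4)] Every irreducible component of $X(w)$ is quasi-affine (\cite{HZ} Prop.~4.9).
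\item[(X5)] If $W_P$ is finite, $A\cap W_P$ has a unique maximal element (\cite{HY} Section 3).
\end{enumerate}

\section{The $\JJ$-stratification}

\subsection{Definition of the $\JJ$-stratification}
Points $g\brK$ and $g'\brK$ lie in the same $\JJ$-stratum if $\brK j^{-1}g\brK=\brK j^{-1}g'\brK$ for all $j\in\JJ$. We also use a finer invariant. The \emph{type} of $x\in\Flag_K^0$ is the function on rational alcoves
\[
f_x\colon\fkj\longmapsto\delta(\fkj,x)\in W/W_K .
\]
Points of the same type lie in the same $\JJ$-stratum, since each $j\in\JJ$ is the product of an element of $\JJ_1$ and an element normalizing $\brI$. Conversely, the $\JJ$-stratum of $x$ determines the double cosets $W_Kf_x(\fkj)$. The sets of points of given type are the fine $\JJ$-strata of \cite{S4}, and our proof shows that Theorem~\ref{main} holds for them as well. By the finiteness theorem of G\"ortz (\cite{G} Thm.~2.10, applied at Iwahori level), the sets of points of given type are locally closed, and only finitely many of them meet a given quasi-compact subscheme.

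\subsection{Types fixed by a parahoric subgroup}
For a stable set $P$ and $v\in W$, put
\[
f_{P,v}(\fkj)=(\delta(\fkj,\fka)*w_P*v)W_K.
\]
This function is $\JJ_P$-invariant, since $\delta(\fkj,\fka)*w_P$ is the longest element of $\delta(\fkj,\CR_P)$. For fixed $P$, it determines and is determined by $W_PvW_K$. The next result should be compared with \cite{S3}, which treats minuscule $\mu$ at hyperspecial level.

\begin{proposition}\label{generic}
Let $P$ be stable, let $Z\subset\Flag^0$ be an irreducible quasi-compact subscheme preserved by $\JJ_P$, and let $\varphi\colon Z\to\Flag^0$ be a $\JJ_P$-equivariant morphism. There is $v\in{}^PW$ such that for all $\mathfrak z$ in a dense open subset of $Z$ and all rational $\fkj$,
\[
\delta(\fkj,\varphi(\mathfrak z))=\delta(\fkj,\fka)*(w_Pv).
\]
In particular $\pi(\varphi(\mathfrak z))$ has type $f_{P,v}$.
\end{proposition}

\begin{proof}
By the finiteness theorem, the function $\fkj\mapsto\delta(\fkj,\fkx)$, where $\fkx=\varphi(\mathfrak z)$, is the same for all $\mathfrak z$ in a dense open subset. This function is then $\JJ_P$-invariant. We claim that
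\[
\delta(\fkj,\fkx)=\delta(\fkj,\fka)*\delta(\fka,\fkx).
\]
Taking $\fkj=w_P\fka$ and using the invariance then gives $\delta(\fka,\fkx)=w_P*\delta(\fka,\fkx)$, and the proposition follows.

We use induction on the length of $z=\delta(\fkj,\fka)$. If $z\neq1$, write $z=w_Oz'$ with $O$ an orbit and $z'\in{}^OW$. Let $\CR$ be the $O$-residue of $\fkj$, and let $\fkj'=\proj_\CR\fka$ and $\fky=\proj_\CR\fkx$. Then $\fkj'$ is rational, at Weyl distance $z'$ from $\fka$. Every other rational alcove of $\CR$ is at distance $z$, hence lies in the $\JJ_\emptyset$-orbit of $\fkj$. If one of these is opposite to $\fky$ in $\CR$, then $\delta(\fkj,\fkx)$ is the longest element of $W_O\delta(\fkj',\fkx)$, which by induction is $w_O*z'*\delta(\fka,\fkx)$.

So it is enough to find two rational alcoves of $\CR$ opposite to $\fky$. Let $\mathbb F_q$ be the residue field of $F$. Then $\CR$ is the flag variety of the Weil restriction of $SL_2$ or $SU_3$ from some $\mathbb F_n$, $n=q^d$. It is a product of $d$ factors, and its rational points inject into each factor. For $SL_2$ there are $n+1$ rational points, and each factor excludes at most one. For $SU_3$ there are $n^3+1$, given in each factor by the points of a Hermitian curve together with their tangents. This curve and its dual have degree $n+1$, so each factor excludes at most $2(n+1)$ of them. Both $n+1-d$ and $(n+1)(n^2-n+1-2d)$ are at least $2$.
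\end{proof}

\subsection{Recovering the type from the $\JJ$-stratum}
Let $\xi_K\in\bar\fka$ be a point with stabilizer $W_K$. As in \cite{G} Section 3 and \cite{S4} Lemma 3.2, we test against distant rational alcoves.

\begin{proposition}\label{coarse}
Let $x,x'\in\Flag_K^0$ lie in the same $\JJ$-stratum. Assume that $r=0$, or that $f_x$ and $f_{x'}$ take values in $W^\theta W_K/W_K$. Then $f_x=f_{x'}$.
\end{proposition}

\begin{proof}
Let $r=0$. Then $\fka$ is the only rational alcove; write $f_x(\fka)=uW_K$. The alcove $\fka$ is a product of simplices, and a uniformizer of $D$ permutes the vertices of each simplex transitively. In each factor, $W_K$ fixes a vertex. So the $\JJ$-stratum of $x$ determines, factor by factor, the distances from $u\xi_K$ to all these vertices. Hence it determines $u\xi_K$.

Let $r\ge1$. Fix $\fkj$, and write $f_x(\fkj)=uW_K$ and $f_{x'}(\fkj)=u'W_K$ with $u,u'\in W^\theta$. By symmetry it suffices to show $uW_K\le u'W_K$. Choose $\theta$-fixed points $\xi\in\fka$ and $\xi+\lambda\in u\fka$ such that $\lambda$ is rational and every root vanishing on $\lambda$ vanishes on $V^\theta$. For infinitely many integers $n>0$, the translation $z_n$ by $n\lambda$ lies in $W^\theta$. Since $\xi$ lies between $\xi-n\lambda$ and $\xi+\lambda$, we have $\ell(z_nu)=\ell(z_n)+\ell(u)$.

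Take a rational alcove $\fkj_n$ with $\delta(\fkj_n,\fkj)=z_n$. Then $f_x(\fkj_n)=z_nuW_K$, and $f_{x'}(\fkj_n)=z_neW_K$ with $eW_K\le u'W_K$. By assumption we can take $e\in W^\theta$. The two double cosets agree, so there is $k\in W_K$ with
\[
k(u\xi_K+n\lambda)=e\xi_K+n\lambda .
\]
The pair $(k,eW_K)$ is the same for two values of $n$. This $k$ fixes the line $\xi_K+\mathbb R\lambda$ pointwise, so it lies in the finite group $W'$ generated by the reflections in the walls containing that line. These walls are parallel to $\sA^\theta$, and are disjoint from it because $\sA^\theta$ meets $\fka$. Hence all alcoves $y\fka$ with $y\in W^\theta$ lie in one chamber of $W'$. The $W'$-conjugate points $z_nu\xi_K$ and $z_ne\xi_K$ lie in the closure of this chamber, so they are equal. Thus $uW_K=eW_K\le u'W_K$.
\end{proof}

\section{Affine Deligne-Lusztig varieties of minimal dimension}

\subsection{A lower bound for the dimension}

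\begin{proposition}\label{bound}
Suppose that the support of $w$ has at least $r$ orbits and that $X(w)\ne\emptyset$.
\begin{enumerate}
\item There is an irreducible quasi-compact subscheme $Z\subseteq X(w)$ of dimension $\dim X(w)$ which is preserved by $\JJ_Q$ for a maximal stable set $Q$.
\item We have $2\dim X(w)\ge\ell(w)+r$.
\item If equality holds, then $w$ is conjugate to a Coxeter element $c$ of length $r$, and $X(w)$ is a $\JJ_1$-equivariant iterated $\mathbb A^1$-bundle over $X(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\ell(w)$. If the support is not full, apply (X2). Otherwise, by (X3), we may assume that $w=sw'\theta(s)$ with $\ell(w')=\ell(w)-2$. The support of $w'$ misses at most one orbit, and $sw=w'\theta(s)$ has full support. So the induction hypothesis applies to those of $X(w')$ and $X(sw)$ which are non-empty, and (1) follows by taking an inverse image. Twice the dimension of the bundle over $X(w')$ is at least $\ell(w)+r$, and twice that of the bundle over $X(sw)$ is at least $\ell(w)+r+1$, whenever these are non-empty. This proves (2). In the case of equality, $X(sw)$ is empty and equality holds for $w'$, which proves (3).
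\end{proof}

\begin{definition}
We call $w$ \emph{tight} if it is a Coxeter element, or if it has full support, $X(w)\neq\emptyset$ and $2\dim X(w)=\ell(w)+r$.
\end{definition}

A tight element $w$ is conjugate to a Coxeter element $c$, and it is elliptic if its support is full. The connected components of $X(w)$ are irreducible of dimension $\frac12(\ell(w)+\ell(c))$, and $\JJ_1$ permutes them transitively. Dimension formulas of this shape hold for the elements studied in \cite{HNY}, \cite{SSY} and \cite{NSY}.

\subsection{Folded galleries}
Fix a reduced word $w=s_1\cdots s_\ell$. Each $\fkx\in X(w)$ is joined to $\theta\fkx$ by a unique gallery $\fkx=\fkx_0,\dots,\fkx_\ell=\theta\fkx$ with $\delta(\fkx_{i-1},\fkx_i)=s_i$. The maps $\fkx\mapsto\fkx_i$ are $\JJ_1$-equivariant morphisms. Put $v_i=\delta(\fka,\fkx_i)$ and $\gamma(\fkx)=(v_0,\dots,v_\ell)$. Then $v_\ell=\theta(v_0)$. For each $i$, either $v_i=v_{i-1}s_i$, or $v_i=v_{i-1}>v_{i-1}s_i$. In the second case we call $i$ a \emph{fold}.

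\begin{lemma}\label{folds}
Let $X_\gamma=\{\fkx\in X(w);\ \gamma(\fkx)=\gamma\}$ be non-empty, and let $m$ be the number of folds of $\gamma$. Then $X_\gamma$ is locally closed, of pure dimension $\frac12(\ell+m)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the variety of all galleries $(\fkx_0,\dots,\fkx_\ell)$ with $\delta(\fkx_{i-1},\fkx_i)=s_i$ and $\delta(\fka,\fkx_i)=v_i$. It is an iterated bundle over the Schubert cell of $v_0$. The $i$-th fiber is $\mathbb A^1$ if $v_i>v_{i-1}$, a point if $v_i<v_{i-1}$, and $\mathbb G_m$ at a fold. As $\ell(v_0)=\ell(v_\ell)$, the first two cases occur equally often. So $\mathcal G$ is irreducible of dimension $\ell(v_0)+\frac12(\ell+m)$.

The group $\brI$ acts on $\mathcal G$ through a connected finite-dimensional quotient $H$ on which $\theta$ induces a Frobenius map. Since $H$ is transitive on the Schubert cell of $v_\ell$, the variety
\[
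M=\{(g,(\fkx_i)_i)\in H\times\mathcal G;\ \fkx_\ell=g\theta(\fkx_0)\}
\]
is a bundle over $\mathcal G$ whose fibers are cosets of stabilizers. Hence it has pure dimension $\dim H+\frac12(\ell+m)$. Its pull-back along the Lang covering $h\mapsto g=h\theta(h)^{-1}$ is isomorphic to $H\times X_\gamma$, via $(h,(\fkx_i)_i)\mapsto(h,h^{-1}\fkx_0)$.
\end{proof}

\begin{proposition}\label{constant}
Let $w$ be tight and let $Z$ be a connected component of $X(w)$. For every rational alcove $\fkj$, the function $\delta(\fkj,-)$ is constant on $Z$.
\end{proposition}

\begin{proof}
After translating by $\JJ_1$ we may assume $\fkj=\fka$. Let $w$ be conjugate to the Coxeter element $c$. Let $\fkx\in Z$, and suppose that $\gamma=\gamma(\fkx)$ has $m$ folds. Deleting the folds from the word for $w$ leaves $v_0^{-1}\theta(v_0)$. So $w\theta$ is the product of $m$ reflections and of $v_0^{-1}\theta v_0$, and its fixed space in $V$ has dimension at least $r-m$. By Lemma~\ref{fix}~(1), $m\ge\ell(c)$.

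By Lemma~\ref{folds}, an irreducible component of $X_\gamma$ through $\fkx$ has dimension at least $\dim Z$. It is contained in $Z$, so it is dense in $Z$. Hence $\gamma(\fkx)$ is the generic value of $\gamma$ on $Z$.
\end{proof}

\begin{proposition}\label{key}
Let $w$, $Z$ and $Q$ be as in Proposition~\ref{bound}. There are $v\in{}^QW$ and a Coxeter element $c$ with support $Q$ such that:
\begin{enumerate}
\item $\pi(\fkx)$ has type $f_{Q,v}$ for general $\fkx\in Z$;
\item $v^{-1}c'\theta(v)\le w$ for all $c'\le c$;
\item $v^{-1}c\theta(v)=w$ if and only if $w$ is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fkx\in Z$ be general, and let $m$ be the number of folds of $\gamma(\fkx)$. Since $\dim Z=\dim X(w)$, Lemma~\ref{folds} gives $2\dim X(w)=\ell+m$. So $w$ is tight if and only if $m=r$.

Apply Proposition~\ref{generic} to the maps $\fkx\mapsto\fkx_i$. We obtain $v_i=w_Qu_i$ with $u_i\in{}^QW$, and (1) holds with $v=u_0$. Moreover $\fky_i=\proj_{\CR_Q}\fkx_i$ is opposite to every rational alcove of $\CR_Q$, and $\delta(\fky_i,\fkx_i)=u_i$. If $i$ is not a fold, then $u_{i-1}s_i=u_i$. If $\fky_{i-1}\ne\fky_i$, then by \eqref{parallel} the index $i$ is a fold, and
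\[
u_{i-1}s_i=t_iu_i,\qquad\text{where } t_i=\delta(\fky_{i-1},\fky_i)\in Q.
\]

These $t_i$ meet every orbit in $Q$. Otherwise $\fky_0$ and $\fky_\ell=\theta\fky_0$ would lie in one $P$-residue, for a stable set $P\subsetneq Q$. This residue would be $\theta$-stable, so by Lang's theorem it would contain a rational alcove, and that alcove is not opposite to $\fky_0$ in $\CR_Q$.

Choose $r$ such indices, one for each orbit, and let $c$ be the ordered product of the corresponding $t_i$. Given a subword $c'$ of $c$, delete from the word for $w$ all folds except those used in $c'$. The resulting element $y\le w$ satisfies $u_0y=c'u_\ell=c'\theta(u_0)$. This proves (2). For $c'=c$ we have deleted $m-r$ letters, which proves (3).
\end{proof}

\subsection{The types of tight elements}
If $y$ is elliptic, write $p_y=v^{-1}p_Q$ and put $f_y=f_{Q,v}$. This function depends only on the orbit $W_Kp_y$. If $y$ is a Coxeter element with support $P$, put $f_y=f_{P,1}$. The two definitions agree when both apply.

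\begin{corollary}\label{types}
If $w$ is tight, there is a connected component $Z_w$ of $X(w)$ such that every point of $\pi(Z_w)$ has type $f_w$. For a Coxeter element we take $Z_w=Y(w)$; otherwise $Z_w$ is preserved by $\JJ_Q$, where $p_w\in Wp_Q$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{constant} with Proposition~\ref{generic} for $Y(w)\subseteq\CR_P$ in the first case, and with Proposition~\ref{key} in the second.
\end{proof}

\section{Comparison of the stratifications}

The implication (1)$\Rightarrow$(2) in Theorem~\ref{main} is trivial. We prove the other assertions in turn.

\subsection{The conditions (a) and (b) are necessary}
Assume (2). Then points of $X$ of the same type lie in the same EKOR stratum. We claim that every $w\in\EO$ is tight. This implies (a), and (b) then follows from Corollary~\ref{types}. Let $w$ be a counterexample of minimal length.

Suppose that $w$ has support $P\ne\tSS$. Choose a Coxeter element $c<w$ with support $P$. By Proposition~\ref{generic}, both $\pi(Y(w))$ and $\pi(Y(c))$ contain points of type $f_{P,1}$. They lie in $X$, and by (X1) in different EKOR strata. This is a contradiction.

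Suppose that $w$ has full support. By Proposition~\ref{key}, there is an elliptic $y<w$ such that $\pi(X(w))$ contains a point of type $f_y$. The element $w'=\rho_K(y)$ lies in $\EO$ by (X1) and (P2). It is shorter than $w$, hence tight. We show that $f_{w'}=f_y$, which is a contradiction by Corollary~\ref{types}. If $w'$ is elliptic, it is $W_K$-conjugate to $y$ by (P3). Otherwise $w'$ is a Coxeter element, with support $P$ say, and $y$ is $W_K$-conjugate to an element of $W_Q$, where $Q=P\cup I(K,w')$. As $y$ is elliptic, $Q$ is maximal and $p_y\in W_Kp_Q$. By (P4) we have $w_QW_K=w_PW_K$, so $f_y=f_{Q,1}=f_{P,1}=f_{w'}$.

\subsection{Consequences of condition (a)}
We begin with a remark valid for all $w\in\EO$. Let $Z$ be an irreducible component of $X(w)$. Its closure $\bar Z$ is projective, and $\bar Z\setminus Z\subseteq\bigcup_{y<w}X(y)$. By (X1), the closed set
\begin{equation}\label{boundary}
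B=\pi(\bar Z\setminus Z)\quad\text{is contained in}\quad\bigcup_{w'\in\EO,\ \ell(w')<\ell(w)}\pi(X(w')).
\end{equation}
Hence $\pi(Z)=\pi(\bar Z)\setminus B$ is closed in $\pi(X(w))$, and $Z\to\pi(Z)$ is proper. By (X4) this map is finite.

\begin{lemma}\label{alltight}
If {\rm (a)} holds, then every $w\in\EO$ is tight.
\end{lemma}

\begin{proof}
Put $\epsilon(w)=2\dim X(w)-\ell(w)$. Tight elements have $\epsilon\le r$. Let $w\in\EO$ be non-tight of minimal length. It is elliptic, so $\epsilon(w)>r$ by Proposition~\ref{bound}, and $\epsilon(w)\ge r+2$ by Lemma~\ref{fix}~(3).

Let $Z$ be a component of $X(w)$ of maximal dimension $d$; note that $d\geq1$. If $B$ were empty or of dimension at most $d-2$, a general linear section of $\pi(\bar Z)$ would give a complete curve in $\pi(Z)$. Its inverse image would be a complete curve in $Z$, contradicting (X4). So by \eqref{boundary} there is $w'\in\EO$ with $\ell(w')<\ell(w)$ and $\dim X(w')\ge d-1$. Then $\epsilon(w')\ge r+1$, contradicting minimality.
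\end{proof}

The next lemma extends \cite{GHN2} Prop.~2.8.

\begin{lemma}\label{support}
If {\rm (a)} holds, then two Coxeter elements $w,w'\in\EO$ with the same support $P$ are equal.
\end{lemma}

\begin{proof}
Let $y$ be the maximal element of $A\cap W_P$, see (X5), and let $y'$ be the minimal element of $W_Ky$. Then $y'\in\EO\cap W_P$ and $w,w'\le y'$. By Lemma~\ref{alltight}, $y'$ is a Coxeter element. So $w$, $w'$ and $y'$ have the same length.
\end{proof}

\begin{lemma}\label{star}
Assume {\rm (a)}. Let $y\in A^K$ with $\dim\Fix(y)\geq1$. Then $W_K\bar\fka$ contains a non-empty open subset of $\Fix(y)$.
\end{lemma}

\begin{proof}
By (X1) and (P2), $w=\rho_K(y)$ lies in $\EO$. By (P3) it is not elliptic, so it is a Coxeter element, with support $P$ say. Put $I=I(K,w)$. After conjugating by $W_K$ we may assume $y\in W_Iw$. Take a $\theta$-fixed point $\xi\in\bar\fka$ with stabilizer $W_{P\cup I}$. Then $\xi\in\Fix(y)$, and $W_PW_I\bar\fka$ is a neighborhood of $\xi$. By (P4), $y\theta$ acts on $V_P$ as $w\theta$ does, so it fixes no non-zero vector there. Hence $\Fix(y)\subseteq\xi+V_P^\perp$ is fixed pointwise by $W_P$. So near $\xi$ it is contained in $W_I\bar\fka$.
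\end{proof}

\begin{corollary}\label{rational}
Assume {\rm (a)}. Let $w\in\EO$ have full support, and write $w=v^{-1}c\theta(v)$ as in Proposition~\ref{key}, where $c$ has support $Q$.
\begin{enumerate}
\item The set $vW_K\bar\fka$ does not contain $p_Q$.
\item For each stable $P\subsetneq Q$, it contains a non-empty open subset of $\sA_P$.
\item If $r\ge1$, then $vW_K$ meets $W^\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise $p_w\in W_Kp_Q$, so $w$ is $W_K$-conjugate to an element of $W_Q$. Then $w\in W_Q$ by (P1), a contradiction.

(2) Let $c'$ be the subword of $c$ formed by the letters in $P$. Then $y=v^{-1}c'\theta(v)$ lies in $A$ by Proposition~\ref{key}, and $\Fix(y)=v^{-1}\sA_P$. Apply Lemma~\ref{star}.

(3) By (2) with $P=\emptyset$, some open alcove $vk\fka$ with $k\in W_K$ meets $\sA^\theta$. Then $vk\in W^\theta$.
\end{proof}

\subsection{The conditions (a) and (b) are sufficient}
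Assume (3). By Lemma~\ref{alltight} and Corollary~\ref{types}, $X$ is the union of the irreducible sets $j\pi(Z_w)$, for $j\in\JJ_1$ and $w\in\EO$. All points of $j\pi(Z_w)$ have type $jf_w\colon\fkj\mapsto f_w(j^{-1}\fkj)$. If $r\geq1$, these types take values in $W^\theta W_K/W_K$ by Corollary~\ref{rational}~(3). So for every $r$, Proposition~\ref{coarse} shows that two points of $X$ lie in the same $\JJ$-stratum if and only if they have the same type.

If $w$ has full support, let $Q_w$ be the maximal stable set with $p_w\in Wp_{Q_w}$. If $w$ is a Coxeter element with support $P$, let $Q_w=P\cup I$, where $I=I(K,w)$; then $f_w=f_{Q_w,1}$. In this case, since $w\in{}^KW$,
\begin{equation}\label{components}
\text{no non-empty $\theta$-stable union of connected components of $P$ lies in $K$.}
\end{equation}

\medskip
\emph{Claim.} The group $\JJ_{Q_w}$ preserves $\pi(Z_w)$, and it is the stabilizer of $f_w$ in $\JJ_1$.
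\medskip

For full support, the first assertion is part of Corollary~\ref{types}. For a Coxeter element we have $\CR_{Q_w}=\CR_P\times\CR_I$, and $\pi$ contracts the second factor. So $\pi(Z_w)=\pi(X(w)\cap\CR_{Q_w})$, which is preserved by $\JJ_{Q_w}$.

The stabilizer of $f_w$ is $\JJ_D$ for a stable set $D\supseteq Q_w$: if $r\ge1$ it is not $\JJ_1$, because $f_w$ takes infinitely many values. If $Q_w$ is maximal, we are done. For a Coxeter element, $f_w(w_D\fka)=f_w(\fka)$ gives $w_Pw_D\in W_K$. The simple reflections occurring in $w_Pw_D$ form the union $D'$ of the connected components of $D$ not contained in $P$. So $D'$ is a $\theta$-stable subset of $K$. By \eqref{components} it is disjoint from $P$. Hence $D'\subseteq I$ and $D=Q_w$. This proves the claim.

Now suppose that $jf_w=f_{w'}$. By the claim and Section~\ref{building}, $Q_w=Q_{w'}=:Q$ and $j\in\JJ_Q$. Thus $j\pi(Z_w)=\pi(Z_w)$ and $f_w=f_{w'}$. Write $f_w=f_{Q,v}$ and $f_{w'}=f_{Q,v'}$, with $v=1$ or $v'=1$ in the Coxeter case. Then $W_QvW_K=W_Qv'W_K$. By Corollary~\ref{rational}~(1), this double coset contains $1$ if and only if $w$ is a Coxeter element, and likewise for $w'$. If both are Coxeter elements, they have the same support, since by (P4) and \eqref{components} the support can be read off from $Q$. Then $w=w'$ by Lemma~\ref{support}. If both have full support, then $p_{w'}\in W_Kp_w$, and $w=w'$ by (b).

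So the sets $j\pi(Z_w)$ are exactly the $\JJ$-strata of $X$. In particular they form a locally finite partition. Each of them is irreducible and closed in its EKOR stratum, hence is a connected component of it. This proves (1).

\subsection{The structure of the strata}
We continue to assume (3). We first check that $\pi$ is injective on $Z_w$. Let $\fkx,\fkx'\in Z_w$ with $k=\delta(\fkx',\fkx)\in W_K$. Then $\delta(\fkx',\theta\fkx)$ equals $kw$, of length $\ell(k)+\ell(w)$. It also equals $wk'$ for some $k'\le\theta(k)$. Hence $kw=w\theta(k)$, and lengths add on both sides. Comparing inversion sets, and using $w\in{}^KW$, we see that $w\theta$ permutes the affine roots $\alpha>0$ with $k^{-1}\alpha<0$. If $k\ne1$, the sum of their unit gradients is a non-zero vector fixed by $w\theta$. This is impossible if $w$ is elliptic. If $w$ is a Coxeter element with support $P$, then $k\in W_P$, and it is impossible by Lemma~\ref{fix}~(1).

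So $Z_w\to\pi(Z_w)$ is finite and bijective, hence an isomorphism of perfect schemes. By (X2) and Proposition~\ref{bound}, $\pi(Z_w)$ is an iterated $\mathbb A^1$-bundle over a Coxeter variety. In particular it is affine. Its dimension is
\[
\tfrac12\bigl(\ell(w)+\min(\ell(w),r)\bigr),
\]
which is a strictly increasing function of $\ell(w)$.

Since $\pi(Z_w)$ is affine, each irreducible component $C$ of its boundary has dimension $\dim Z_w-1$. By \eqref{boundary}, a dense open subset of $C$ lies in a $\JJ$-stratum of dimension less than $\dim Z_w$. So $C$ is the closure of that stratum. By induction on the dimension, the closure of $\pi(Z_w)$ is a union of strata. This completes the proof of Theorem~\ref{main}.

\section{Special cases}

\subsection{Rank at least three}
If $(G,\mu,K)$ is of Coxeter type, then (a) holds, and (b) follows from Lemma~\ref{support}. For the converse we show that parts (1) and (2) of Corollary~\ref{rational} are incompatible when $r\ge3$.

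\begin{lemma}\label{rank3}
Consider an irreducible affine Weyl group of rank $r\ge3$, not of type $\tilde E$, with simple affine roots $(\alpha_j)_{j\in\Delta}$. Fix $o\in\Delta$, and let $p$ be the common zero of the $\alpha_j$, $j\ne o$. Let $\mathfrak f$ be a facet on which $\alpha_j\ge0$ for all $j\neq o$, and let $\Sigma$ be the union of the closed alcoves containing $\mathfrak f$. Suppose that for each $i\ne o$, the set $\Sigma$ contains a segment of the line
\[
L_i=\{\xi;\ \alpha_j(\xi)=0\text{ for all } j\ne o,i\}.
\]
Then $p\in\Sigma$.
\end{lemma}

\begin{proof}
We realize $\Delta$ as an extended Dynkin diagram, with the usual marks $m_j$, so that $\sum m_j\alpha_j=1$. Let $y$ be an element of the affine Weyl group which moves the base alcove into $\Sigma$. The functions $\phi_n=(y\alpha_n)|_{\mathfrak f}$, $n\in\Delta$, do not depend on $y$. The non-zero ones are linearly independent, and $\sum m_n\phi_n=1$.

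For each $i\neq o$ we can choose $y$ so that the corresponding alcove has an edge on $L_i$. This alcove lies in a chamber of the pointwise stabilizer of $L_i$ whose closure contains $\mathfrak f$. The closure of the dominant chamber also contains $\mathfrak f$. So after applying an element which fixes $L_i$ and $\mathfrak f$, we may assume that the two chambers are equal. Then $\alpha_j=y\alpha_{\iota_i(j)}$ for an injection
\[
\iota_i\colon\Delta\setminus\{o,i\}\longrightarrow\Delta
\]
which preserves root lengths and Cartan integers. We have $\alpha_j|_{\mathfrak f}=\phi_{\iota_i(j)}$. Hence, for those $j\neq o$ with $\alpha_j|_{\mathfrak f}\ne0$, the node $n(j)=\iota_i(j)$ is independent of $i\neq o,j$. Since $r\ge3$, the map $j\mapsto n(j)$ is injective.

Suppose $p\notin\Sigma$. Then $\mathfrak f$ is not a face of the base alcove, so $\alpha_o<0$ on $\mathfrak f$. Thus $-\alpha_o|_{\mathfrak f}$ is a non-zero combination of the $\phi_n$ with coefficients in $\mathbb Z_{\ge0}$. Comparing coefficients in $\sum m_j\alpha_j|_{\mathfrak f}=\sum m_n\phi_n$, we find $j$ and $n=n(j)$ with
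\[
m_j\ge m_n+m_o .
\]
The roots $\alpha_j$ and $\alpha_n$ have the same length. This excludes the types $\tilde A_r$ and $\tilde C_r$, where the length determines the mark.

In types $\tilde B_r$ and $\tilde D_r$ we get $m_j=2$ and $m_n=m_o=1$. So $n$ has only one neighbor, joined to it by a simple edge, while $j$ is long and has at least two neighbors different from $o$. If $r\ge4$, choose $i$ different from $j$ and from two such neighbors. In type $\tilde B_3$, choose $i$ outside the double edge, which contains $j$. In both cases $\iota_i$ cannot map $j$ to $n$.

In type $\tilde F_4$ the long nodes have marks $1,2,3$ and the short ones have marks $4,2$. So $m_o\le2$, the node $o$ is not on the double edge, and $j$ lies on that edge or is adjacent to it. Choose $i\neq j$ outside the double edge. Then $\iota_i$ fixes the double edge, and therefore fixes $j$. This is a contradiction.
\end{proof}

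\begin{proposition}
If $r\ge3$ and {\rm (a)} holds, then $(G,\mu,K)$ is of Coxeter type.
\end{proposition}

\begin{proof}
By Lemma~\ref{alltight}, we have to show that no $w\in\EO$ has full support. Suppose that there is one; then $\mu\ne0$.

Assume first that $W^\theta$ is not of type $\tilde E$. With the notation of Corollary~\ref{rational}, write $vW_K=zW_K$ with $z\in W^\theta$. A $\theta$-fixed point of $W_K\bar\fka$ lies in $k\bar\fka$ for a unique shortest $k\in W$, and this $k$ lies in $W_K\cap W^\theta$. The group $W_K\cap W^\theta$ is the stabilizer in $W^\theta$ of the $\theta$-average of $\xi_K$. Hence $\Sigma=vW_K\bar\fka\cap\sA^\theta$ is the union of the closed alcoves of $\sA^\theta$ which contain the $\theta$-average of $z\xi_K=v\xi_K$. This average is dominant for $W_Q$, because $v\in{}^QW$. Now Corollary~\ref{rational} contradicts Lemma~\ref{rank3}, applied to $W^\theta$ and $p=p_Q$.

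If $W^\theta$ is of type $\tilde E_r$, then by the tables in \cite{T} each connected component of $\tSS$ is of type $\tilde E_r$ and meets each orbit once. Choose a component $S_1$ on which $\mu$ is non-zero, and $s\in S_1\setminus K$. A suitable Weyl conjugate of $\mu$ has no left descent in $S_1\setminus\{s\}$. Its $S_1$-part yields an element of $A\cap W_{S_1}$ of length at least $16$ whose only left descent is $s$. Let $y$ be an initial segment of this element, of length $r+2$.

Let $t$ be a right descent of $y$. Then $yt\in A\cap{}^KW$ has length $r+1$. It has full support, since otherwise it would be a non-tight element of $\EO$. So $yt$ contains each element of $S_1$ once, and its only left descent is $s$. There is just one such element $c$, obtained by orienting the tree $S_1$ away from $s$. Hence $t$ is the only right descent of $y=ct$. Each leaf of $S_1$ other than $s$ is a right descent of $c$, so it cannot commute with $t$. Thus two leaves are adjacent to $t$, which does not happen in type $\tilde E$.
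\end{proof}

\subsection{The minuscule case}
We prove Theorem~\ref{second}~(2). The hypothesis says that $A^K=W_KW_{\theta(K)}$. Assume (a), and let $w\ne w'$ be elliptic elements of $\EO$ with $p_w,p_{w'}\in W_Kv^{-1}p_Q$. We take $v$ minimal in $W_QvW_K$ and put $L=Q\cap vKv^{-1}$. Then $vW_K\subseteq W_L\cdot{}^QW$, by \cite{AB} Prop.~5.37. For $u\in W_Q$ write $y(u)=v^{-1}u\theta(v)$. Conjugating $u$ by $W_L$ conjugates $y(u)$ by $W_K$.

The element $w$ is $W_K$-conjugate to some $y(u)$, and we may take $u\in W_I\rho_L(u)$ with $I=I(L,\rho_L(u))$. Then $y(u)\theta$ normalizes $v^{-1}W_Iv\subseteq W_K$. By (P3), $I=\emptyset$, so $u\in{}^LW$. Since $y(u)\in W_KW_{\theta(K)}$, the sets $vW_K$ and $u\theta(vW_K)$ meet. Taking components in $W_Q$ gives $u\in W_LW_{\theta(L)}$. So $u$ lies in
\[
M={}^LW\cap W_{\theta(L)},
\]
the set of minimal representatives of $W_{L\cap\theta(L)}\backslash W_{\theta(L)}$. In the same way $w'$ gives $u'\in M$, and $u\neq u'$ because $w\neq w'$.

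One of them, say $u$, is not the longest element of $M$. So there is $s\in\theta(L)$ with $u<us\in M$. Since $u$ is elliptic, $us$ has support $Q$, and by parity $us$ is not elliptic. We have $y(us)\in y(u)W_{\theta(K)}\subseteq A^K$. By Lemma~\ref{star}, $\Fix(us)$ contains a point $\xi\ne p_Q$ of $vW_K\bar\fka$. Hence $\xi=l\xi'$, where $l\in W_L$ and $\xi'$ is dominant for $W_Q$. As in Lemma~\ref{fix}~(2), $\xi'$ is fixed by $\theta$, and $l^{-1}us\theta(l)$ lies in its stabilizer $W_P$ in $W_Q$. Here $P$ is stable, and $P\ne Q$ because $\xi'\neq p_Q$. By (P1), $us=\rho_L(us)$ lies in $W_P$. This contradicts the fact that $us$ has support $Q$.

\subsection{Examples}
The first two examples complete the proof of Theorem~\ref{second}~(1). By (X3), $X(w)$ is empty if $w$ has full support and has minimal length in its conjugacy class, for instance if $w\ne1$ and $w\tau$ is $\sigma$-straight.

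\begin{example}
Let $G=PGL_2$, with $\mu$ and $K$ arbitrary. Then $w\theta$ is an isometry of the line $\sA$. If it is a non-trivial translation, then $X(w)=\emptyset$. Otherwise $w=1$, or $w$ is elliptic and determined by $p_w$. Distinct elements of ${}^KW$ are not $W_K$-conjugate, so (3) holds. For $K=\emptyset$ and $\mu=n\omega_1^\vee$ with $n\ge3$, the triple is not of Coxeter type. Here $r=0$ for odd $n$, and $r=1$ for even $n$.
\end{example}

\begin{example}
Let $G$ be split of type $G_2$, so that $r=2$. Write $\tSS=\{s_0,s,t\}$ with $s$ adjacent to $s_0$. Let $K=\{s,t\}$, and let $\mu$ be the dominant short coroot. Then $A\cap{}^KW$ consists of the initial segments of the translation $s_0ststs$. The segment $s_0st$ has full support and minimal length in its class, and the segments of lengths $5$ and $6$ are straight. The element $w=s_0sts$ is conjugate to $ss_0st=s_0(st)s_0$, so it is elliptic and $p_w$ is a special vertex. Hence
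\[
\EO=\{1,\ s_0,\ s_0s,\ s_0sts\}.
\]
The fixed point of $s_0s$ is not special, so (3) holds. The triple is not of Coxeter type.
\end{example}

\begin{example}\label{ex-unitary}
Let $G$ be the unramified adjoint unitary group in three variables, so that $\sigma$ exchanges $s_1$ and $s_2$. Let $K=\{s_1,s_2\}$, and let $\mu$ be the highest coroot. Then $\tau=1$ and $r=1$. The set $A\cap{}^KW$ consists of the initial segments of the translation $s_0s_1s_2s_1=s_0s_2s_1s_2$. The elements of lengths $2$ and $4$ have full support and minimal length in their classes. On the other hand,
\[
s_0s_1s_2=(s_0s_1)^{-1}s_1\,\theta(s_0s_1),\qquad s_0s_2s_1=(s_0s_2)^{-1}s_2\,\theta(s_0s_2).
\]
So $\EO=\{1,s_0,s_0s_1s_2,s_0s_2s_1\}$, and (a) holds. The last two elements even have finite Coxeter part in the sense of \cite{HNY}. But their fixed points $s_1s_0p_K$ and $s_2s_0p_K$ lie in one $W_K$-orbit, so (b) fails. By Corollary~\ref{types}, a single $\JJ$-stratum contains a component of each of these two EKOR strata.
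\end{example}

\end{document}
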